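\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\veps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[TVD fields for isentropic gas flow are constant]
{TVD fields for isentropic gas flow are constant:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In isothermal gas flow the total variation of the logarithm of the density does
not increase when two waves interact. Chen and Jenssen proved that for
isentropic flow with a $\gamma$-law pressure, $\gamma>1$, no non-degenerate
$C^2$ function of the state has this property.

We give a short proof of their theorem, and show that every such function is
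constant. The proof rests on one inequality for the first derivatives of the
function, obtained by letting a weak wave cross a wave of the opposite family.
It requires neither a representation formula nor overtaking interactions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In Lagrangian coordinates, a gas with specific volume $\tau>0$ and velocity $u$
moves according to the $p$-system
\begin{equation}\label{psys}
  \tau_t-u_X=0,\qquad u_t+p_X=0,\qquad p=\tau^{-\gamma}.
\end{equation}
Glimm's theorem \cite{Gl} yields global solutions when the data have small
variation. For $\gamma=1$ Nishida \cite{Ni} removed the smallness assumption.
What makes this possible is that $\log\tau$ is then a TVD (total variation
diminishing) field: wave interactions do not increase its variation in $X$.
Bakhvalov \cite{Ba} extended Nishida's result to a class of systems which does
not contain \eqref{psys} with $\gamma>1$.

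Chen and Jenssen \cite[Theorem 5.2]{CJ} showed that for $\gamma>1$ nothing can
take the place of $\log\tau$. More precisely, if interactions are resolved as in
the Glimm scheme, then there is no $C^2$ TVD field on the state space which is
\emph{non-degenerate}, that is, whose gradient is non-zero on a dense set. Their
proof begins with a second order expansion of weak interactions, which shows
that the field has the form $\theta(s)-\psi(r)$ in Riemann coordinates. A series
of lemmas then establishes that $\theta$ and $\psi$ are strictly monotone in the
same sense. Three cases remain, and each is excluded by its own strong
overtaking interaction near vacuum. The journal version \cite{CJ2} concerns
exact solutions with values in an invariant triangle, under an assumption on
their asymptotic states.

We prove that every $C^2$ Glimm-type TVD field $\vp$ is constant, whether it is
defined on the whole state space or only on such a triangle
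(Theorem \ref{main}). The argument has two parts.
\begin{itemize}
\item[I.] If crossing a backward wave multiplies the strength of a weak forward
wave by $K$, then $K|\del_s\vp|$ on the right of the backward wave is at most
$|\del_s\vp|$ on its left; see Lemma \ref{cross}.
\item[II.] Rarefactions have $K=1$, so $|\del_s\vp|$ stays bounded as a vacuum
state is approached. Shocks have $K>1$, so $|\del_s\vp|$ grows geometrically
along a sequence of similar shocks which tends to a vacuum state, unless it
vanishes at the start; see Section \ref{nonex}.
\end{itemize}

The amplification of weak waves by shocks is known. Liu and Smoller \cite{LS}
noticed that Glimm-type estimates degenerate near vacuum. Bressan, Chen and
Zhang \cite[Section 2]{BCZ} computed the factor $K$ for $\gamma=3$, by the
linearization that we use below. Their Example 2 and Remark 1 are the closest
precedent for part II: rarefactions carry weak waves to low density, where a
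strong shock amplifies them, so that no continuous weight on wave strengths
controls the variation of approximate solutions. With Zhu \cite{BCZZ} they
related amplification to the failure of Bakhvalov's condition for general
pressure laws. Testing a field on head-on interactions of either sign, and
scaling towards vacuum, are ideas from \cite{CJ}. Our contribution is the
inequality in I and its iteration in II. The only facts we quote are the
formulas for the wave curves and uniqueness for the Riemann problem.

\section{Isentropic gas dynamics and TVD fields}

\subsection{Riemann coordinates and wave curves}
Fix $\gamma>1$, put $\alpha=(\gamma-1)/2$, and let
\[
  c=\sqrt\gamma\,\tau^{-\alpha-1},\qquad
  z=\frac{\sqrt\gamma}{\alpha}\,\tau^{-\alpha},\qquad
  r=u-z,\qquad s=u+z.
\]
We describe a state by $(u,z)$ or by $(r,s)$, and write $\vp_r$, $\vp_s$ for
derivatives in the latter coordinates. The state space is $\HH=\{r<s\}$. We
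regard $p$, $\tau$ and $c$ as functions of $z$. Then $dp=c\,dz$ and
$d\tau=-dz/c$, and $c$ is a constant multiple of $z^k$, where $k=1+1/\alpha$.

The wave curves \cite[Chapter 17]{Sm} can be written in terms of a single
function (cf.\ \cite{Yo}). For $a,b>0$ let
\[
  \Phi(a,b)=
  \begin{cases}
    b-a, & b\le a\quad\text{(rarefaction)},\\[2pt]
    \sqrt{(p(b)-p(a))(\tau(a)-\tau(b))}, & b>a\quad\text{(shock)}.
  \end{cases}
\]
A left state $U_l$ and a right state $U_r$ form
\begin{equation}\label{waves}
\begin{aligned}
  &\text{a backward wave if and only if} & u_l-u_r&=\Phi(z_l,z_r),\\
  &\text{a forward wave if and only if}  & u_l-u_r&=\Phi(z_r,z_l).
\end{aligned}
\end{equation}
Through a backward rarefaction $s$ is constant and $r$ increases from left to
right; through a forward rarefaction $r$ is constant. A Riemann problem has at
most one solution consisting of a backward wave followed by a forward wave.

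\begin{lemma}\label{phi}
The function $\Phi$ is homogeneous of degree one, and
$\veps\mapsto\Phi(a,a+\veps)$ is $C^1$ with derivative $1$ at $\veps=0$. For
$a\ne b$ we have $\Phi_b>0$, and the factor
\[
  K(a,b):=\frac{1-\Phi_a(a,b)}{1+\Phi_b(a,b)}
\]
depends only on $a/b$. It equals $1$ if $b<a$, and exceeds $1$ if $b>a$.
\end{lemma}

\begin{proof}
For $b<a$ we have $\Phi_a=-1$ and $\Phi_b=1$. For $b>a$,
\[
  \Phi(a,b)^2=\int_a^b c\,dz\int_a^b\frac{dz}{c}
  =\int_a^b\!\!\int_a^b\Big(\frac xy\Big)^k dx\,dy .
\]
This gives $\Phi_b>0$ and the homogeneity of $\Phi$, and hence that of $K$. It
also shows that $\Phi^2/(b-a)^2$ is the mean of $(x/y)^k$ over $[a,b]^2$, which
extends smoothly to $b=a$ with value $1$. The $C^1$ claim follows. Finally we
shift both endpoints by $t$, differentiate, and symmetrize in $x$ and $y$:
\begin{align*}
  2\Phi\,(\Phi_a+\Phi_b)
  &=\frac{d}{dt}\bigg|_{t=0}\int_a^b\!\!\int_a^b
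    \Big(\frac{x+t}{y+t}\Big)^k dx\,dy\\
  &=\frac k2\int_a^b\!\!\int_a^b
    \Big[\Big(\frac xy\Big)^k-\Big(\frac yx\Big)^k\Big]
    \Big(\frac1x-\frac1y\Big)\,dx\,dy<0 .
\end{align*}
Thus $1-\Phi_a>1+\Phi_b$, that is, $K>1$.
\end{proof}

\subsection{Glimm-type TVD fields}
We consider fields on a set
\[
  \MM=\{r_-<r<s<s_+\},\qquad -\infty\le r_-<s_+\le\infty .
\]
The setting of \cite{CJ} is $\MM=\HH$, where both bounds are infinite. The
following is \cite[Definition 2.2]{CJ}.

\begin{definition}
A function $\vp:\MM\to\mathbb R$ is a \emph{Glimm-type TVD field} if it has
this property. Let $(U_l,U_m)$ and $(U_m,U_r)$ be approaching waves, and let the
waves $(U_l,\hat U)$ and $(\hat U,U_r)$ solve the Riemann problem $(U_l,U_r)$,
with all four states in $\MM$. Then the variation of $\vp$ across the two
outgoing waves does not exceed its variation across the two incoming waves.
\end{definition}

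The variation across a rarefaction may be measured through the fan or, as in
the computations in \cite{CJ}, between the end states. Our proof covers both
conventions. Let $V(U,U')$ be $|\vp(U)-\vp(U')|$ for a shock, and the variation
through the fan for a rarefaction. Under either convention a Glimm-type TVD
field satisfies
\begin{equation}\label{tvd}
  |\vp(U_l)-\vp(\hat U)|+|\vp(\hat U)-\vp(U_r)|\le V(U_l,U_m)+V(U_m,U_r).
\end{equation}
We use nothing but \eqref{tvd}, and only for head-on interactions.

\section{Head-on interactions with a weak wave}

\begin{lemma}\label{cross}
Let $\vp\in C^1(\MM)$ be a Glimm-type TVD field. Let $(U_m,U_r)$ be a backward
wave in $\MM$ which is either a shock, or a rarefaction through which $\vp$ is
(weakly) monotone. Then
\[
  K(z_m,z_r)\,|\vp_s(U_r)|\le|\vp_s(U_m)| .
\]
\end{lemma}

\begin{proof}
Write $a=z_m$ and $b=z_r$. For small $\veps$ and $\eta$ of either sign define,
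in $(u,z)$-coordinates,
\[
  U_l=U_m+\big(\Phi(a,a+\veps),\,\veps\big),\qquad
  \hat U=U_r+\big(\Phi(b,b+\eta),\,\eta\big).
\]
By \eqref{waves}, $(U_l,U_m)$ and $(\hat U,U_r)$ are forward waves, and
$(U_l,\hat U)$ is a backward wave exactly when
\[
  \Phi(a,b)+\Phi(a,a+\veps)-\Phi(b,b+\eta)=\Phi(a+\veps,b+\eta).
\]
This equation holds at $\veps=\eta=0$, where its linearization is
$\veps-\eta=\Phi_a\veps+\Phi_b\eta$. Since $1+\Phi_b>0$, the implicit function
theorem provides a solution $\eta=K\veps+o(\veps)$, with $K=K(a,b)$. With this
$\eta$, the state $\hat U$ is the outgoing middle state in the head-on
interaction of $(U_l,U_m)$ and $(U_m,U_r)$.

In $(r,s)$-coordinates, $U_l-U_m=(0,2\veps)+o(\veps)$ and
$\hat U-U_r=(0,2K\veps)+o(\veps)$. Put
\[
  A=2\vp_s(U_m),\qquad B=2K\vp_s(U_r),\qquad J=\vp(U_m)-\vp(U_r).
\]
We have $V(U_m,U_r)=|J|$ by hypothesis, and $V(U_l,U_m)=|A\veps|+o(\veps)$
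because $\vp$ is $C^1$. So \eqref{tvd} reads
\[
  |J+(A-B)\veps|+|B\veps|\le|A\veps|+|J|+o(\veps).
\]
Choose the sign of $\veps$ so that $J(A-B)\veps\ge0$. The first term is then at
least $|J|$, and letting $\veps\to0$ gives $|B|\le|A|$.
\end{proof}

\section{Non-existence of non-constant TVD fields}\label{nonex}

\begin{theorem}\label{main}
Let $\gamma>1$. Every Glimm-type TVD field $\vp\in C^2(\MM)$ for \eqref{psys}
is constant. In particular, there is no non-degenerate $C^2$ Glimm-type TVD
field on $\HH$.
\end{theorem}

We apply Lemma \ref{cross} first to rarefactions and then to shocks.

\subsection{Step 1: $|\vp_s|$ is non-increasing in $r$}
Fix $s$. Every open interval in $(r_-,s)$ contains an open subinterval on which
$\vp(\cdot,s)$ is monotone, since $\vp_r$ either vanishes on the whole interval
or has a fixed sign near some point of it. If $r<r'$ lie in such a subinterval,
then $(r,s)$ and $(r',s)$ are the left and right states of a backward
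rarefaction. Lemma \ref{cross}, with $K=1$, gives
$|\vp_s(r',s)|\le|\vp_s(r,s)|$. Hence $\del_r(\vp_s^2)\le0$ on a dense subset of
$(r_-,s)$, and by continuity on all of it.

\subsection{Step 2: Completing the proof of Theorem \ref{main}}
Fix any state $U_0=(u_0,z_0)$ in $\MM$. For $0<q<1$ let $\mu=\Phi(q,1)/(1-q)>0$,
and define states $U_n$ by
\[
  z_n=q^nz_0,\qquad u_n=u_0+\mu\,(z_0-z_n).
\]
By homogeneity $u_{n+1}-u_n=z_n\Phi(q,1)=\Phi(z_{n+1},z_n)$. Thus every pair
$(U_{n+1},U_n)$ is a backward shock, and all of these shocks have the same
factor $K=K(q,1)>1$. The Riemann coordinates of $U_n$ satisfy
\[
  r_n\ge r_0,\qquad s_n=q^ns_0+(1-q^n)s_\infty,
  \qquad\text{where } s_\infty:=u_0+\mu z_0>r_0 .
\]
We fix $q$ so that $s_\infty<s_+$. If $\MM=\HH$ any $q$ will do. In general we
take $q$ near $1$, since $\mu\to1$ and hence $s_\infty\to s_0$ as $q\to1$, by
Lemma \ref{phi}. The states $U_n$, $(r_0,s_n)$ and $(r_0,s_\infty)$ then lie in
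$\MM$. Applying Lemma \ref{cross} to the first $n$ shocks, and then Step 1, we
obtain
\[
  K^n|\vp_s(U_0)|\le|\vp_s(r_n,s_n)|\le|\vp_s(r_0,s_n)| .
\]
As $n\to\infty$ the right-hand side tends to the finite limit
$|\vp_s(r_0,s_\infty)|$, while $K^n\to\infty$. Therefore $\vp_s(U_0)=0$. Since
$U_0$ was arbitrary, $\vp_s\equiv0$.

The reflection $(X,u)\mapsto(-X,-u)$ exchanges backward and forward waves, takes
interactions to interactions, and sends $(r,s)$ to $(-s,-r)$. Hence $\vp(-s,-r)$
is a Glimm-type TVD field on $\{-s_+<r<s<-r_-\}$. What we have just proved,
applied to this field, gives $\vp_r\equiv0$. As $\MM$ is connected, $\vp$ is
constant. \qed

\section{Final remarks}
Second derivatives of $\vp$ entered only in Step 1, to allow for variation
inside a fan. If variation is measured between end states, then Lemma
\ref{cross} holds for all backward rarefactions, Step 1 is immediate, and
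Theorem \ref{main} holds for $C^1$ fields.

For $\gamma=1$ one takes $z=-\log\tau$. Then $\Phi$ depends only on $b-a$, so
that $K\equiv1$ and Step 2 fails, in agreement with Nishida's theorem.

We have neither used nor reproved the representation theorem for general
$2\times2$ systems in \cite{CJ}, and we make no claim about exact solutions.
Like the original proof, ours needs states arbitrarily close to vacuum, and so
it does not exclude TVD fields on compact subsets of $\HH$.

\end{document}
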